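\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cell}{\mathcal{C}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\Arc}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Higher-order asymptotics and a logarithmic term for the farthest vertex\\ of a typical Poisson-Voronoi cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\D$ be the distance from the nucleus of the typical Poisson-Voronoi cell of $\R^d$ to its farthest vertex. Calka, D'Errico and Enriquez found the leading term of $\PR(\D\ge t)$ as $t\to\infty$. We prove that, once its exponential factor is removed, this probability has a complete asymptotic expansion in powers of $t$ for $d=2$ and for no $d\ge3$. For $d\ge 3$ we obtain five terms. The first four are powers, and the fifth carries a factor $\log t$ with an explicit non-zero coefficient. In the plane we give a closed formula with an exponentially small relative error. The proof corrects the Euler characteristic of the distant part of the cell along edges and two-dimensional faces. The coefficients come from volume moments of a random simplex containing the origin, which we compute.
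\end{abstract}

{\small\noindent\textit{MSC2020 subject classifications.} Primary 60D05; Secondary 52A22, 60G55, 41A60.\\
\textit{Key words and phrases.} Poisson-Voronoi tessellation, typical cell, asymptotic expansion, Euler characteristic, random covering, random simplex.}

\tableofcontents

\section{Introduction and statement of the results}

Few geometric characteristics of the Poisson-Voronoi tessellation have a known distribution, and for most of them even the tail is known only on the logarithmic scale. This paper is about the characteristic which detects elongated cells. Let $\Phi$ be a Poisson point process of intensity $1$ in $\R^d$, $d\ge2$. The typical cell and the distance from its nucleus to its farthest vertex are
\[
\Cell_0=\{z\in\R^d: |z|\le|z-x|\text{ for all }x\in\Phi\},\qquad \D=\max_{z\in\Cell_0}|z|.
\]
We write $\kappa_d$ for the volume of the unit ball, and throughout
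\[
\lambda=\kappa_dt^d,\qquad \beta=\frac{\pi\kappa_{d-1}}{\kappa_d}=\frac{\sqrt\pi\,\Gamma(\frac d2+1)}{\Gamma(\frac{d+1}2)}.
\]

For $d=2$, Calka \cite{Calka} expressed the law of $\D$ through a covering of the circle by random arcs and found the order of its tail. Logarithmic asymptotics in all dimensions follow from the work of Hug and Schneider \cite{HS}. The maximum of $\D$ over the cells of a large window is studied in \cite{CC,CR}. The most precise result so far is that of Calka, D'Errico and Enriquez \cite[Theorem 1]{CDE}, which in our notation reads
\begin{equation}\label{eq:CDE}
\PR(\D\ge t)=\frac{2\beta^{d-1}}{(d-1)!}\lambda^{d-1}e^{-\lambda}+\OO(\lambda^{d-2}e^{-\lambda}).
\end{equation}
They compare the tail with the mean number of distant \emph{pointy} vertices, that is, local maxima of the distance to the nucleus, and bound the mean number of pairs of such vertices. Penrose and Yang \cite{PY} reach a comparable precision for the covering of a domain by Poisson balls, also by a second moment argument.

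The mean number of distant pointy vertices is exactly $e^{-\lambda}$ times a polynomial in $\lambda$. It is therefore natural to expect that \eqref{eq:CDE} is the beginning of a complete expansion in powers of $1/\lambda$. We show that this is true in the plane and false in every higher dimension, where we find all the terms up to and including the one at which it fails.

Our statement involves two kinds of constants. Let $Z_1,Z_2,\dots$ be independent copies of $Z$, the absolute value of the scalar product of two independent standard Gaussian vectors of $\R^d$. Put
\begin{equation}\label{eq:theta}
\theta_j=\frac{2\beta^{d-j}}{d\,j!\,(d-j)!}\,\E\big[(Z_1+\dots+Z_{d-j})^{j+1}\big],\quad 0\le j\le d-1,\qquad \theta_d=0.
\end{equation}
These numbers are explicit, since $\E Z^a=2^a\Gamma(\frac{d+a}2)\Gamma(\frac{a+1}2)/(\sqrt\pi\,\Gamma(\frac d2))$. In particular,
\begin{equation}\label{eq:Zmom}
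\E Z=\frac d\beta,\qquad \E Z^2=d,\qquad \E Z^3=\frac{2d(d+1)}\beta,\qquad \E Z^4=3d(d+2).
\end{equation}
Next, for $R>0$ let $\Arc_R$ be the Poisson process of open arcs $(\phi,\phi+a)$ of $\R/2\pi\mathbb Z$ with intensity $\frac R4\sin\frac a2\dd\phi\dd a$, $0<a<2\pi$. Let $\mathsf p(R)$ be the probability that it does not cover the circle, and put
\begin{equation}\label{eq:K}
K=\int_0^\infty R\Big(e^{\pi R}\mathsf p(R)-2\pi R+\pi R\int_0^{\pi/2}\sin x\;e^{-2R\sin x}\dd x\Big)\dd R.
\end{equation}
We shall see that this integral converges. It does not depend on $d$. Finally, we use the incomplete Gamma function $\Gamma(k,\lambda)=(k-1)!\,e^{-\lambda}\sum_{i<k}\lambda^i/i!$.

\begin{theorem}\label{thm:main}
Let $d\ge3$. When $t\to\infty$,
\begin{align*}
\PR(\D\ge t)={}&\sum_{j=0}^{d-1}(-1)^j\theta_j\,\Gamma(d-j,\lambda)\\
&+e^{-\lambda}\Big(-\frac{d\pi^2\theta_1}{4\beta^2}\lambda^{d-3}+\frac{d\pi^2K\theta_2}{\beta^2}\lambda^{d-4}+b_d\,\lambda^{d-5}\log\lambda+\OO(\lambda^{d-5})\Big),
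\end{align*}
where
\[
b_d=\frac{5d\pi^2}{16\beta^4}\big(3\beta^2\theta_3-2d\pi^2\theta_2\big).
\]
\end{theorem}

The relative error is thus $\OO(t^{-4d})$, against $\OO(t^{-d})$ in \eqref{eq:CDE}. Keeping two terms gives
\[
\PR(\D\ge t)=\frac{2\beta^{d-1}}{(d-1)!}\lambda^{d-1}e^{-\lambda}\Big(1-\frac{d(d-1)(d-2)}{\beta^2\lambda}+\OO(\lambda^{-2})\Big),
\]
so the order of the error in \eqref{eq:CDE} is attained for all $d\ge3$. For $d=3$, Theorem \ref{thm:main} becomes
\[
e^{\lambda}\,\PR(\D\ge t)=\frac{9\pi^2}{16}\lambda^2-6\lambda-6-\frac{3\pi^2}2+\frac{128K}{3\lambda}-\frac{1280}{9}\,\frac{\log\lambda}{\lambda^2}+\OO(\lambda^{-2}).
\]
In the plane, all orders can be obtained at once.

\begin{theorem}\label{thm:plane}
Let $d=2$. When $t\to\infty$,
\[
\PR(\D\ge t)=2\pi e^{-\lambda}\Big(\int_0^\pi e^{-\lambda(x+\sin x)/\pi}\dd x\Big)^{-1}+\OO(\lambda e^{-2\lambda}).
\]
In particular $\PR(\D\ge t)/(4\lambda e^{-\lambda})$ has a complete expansion in powers of $\lambda^{-2}$, which begins with $1-\frac{\pi^2}{8}\lambda^{-2}-\frac{7\pi^4}{64}\lambda^{-4}$.
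\end{theorem}

The coefficient $b_d$ is a difference of two terms of distinct geometric origins. They never cancel.

\begin{theorem}\label{thm:dichotomy}
We have $b_d\ne0$ for every $d\ge3$. Consequently, $e^{\kappa_dt^d}\,\PR(\D\ge t)$ has a complete asymptotic expansion in powers of $t$ if and only if $d=2$.
\end{theorem}

We have no closed form for $K$, and we do not know whether the expansion of Theorem \ref{thm:main} can be continued indefinitely with powers and logarithms.

The proof of Theorem \ref{thm:main} starts by replacing the number of pointy vertices with an alternating count of critical faces of all dimensions, whose mean is the first line of the formula. This is the Euler characteristic heuristic. For smooth Gaussian fields it has an exponentially small relative error \cite{TTA}, whereas here the relative error is of order $\lambda^{-2}$. We add three correction terms, chosen so that the corrected count of a polygon is \emph{exactly} the indicator that the polygon leaves the ball. For the cell, the corrected count can then be wrong only if three edges which are not in a common two-dimensional face are almost tangent to the sphere. This has relative probability $\OO(\lambda^{-4})$. The logarithm comes from pairs of consecutive, almost tangent edges. The plane of such a pair cuts the sphere along a circle, and all dyadic scales of its radius between $t/\lambda$ and $t$ contribute at the order $\lambda^{-4}$.

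Section \ref{sec:main} proves Theorem \ref{thm:main}, given two statements on random simplices which are established independently in Section \ref{sec:simplex}. Theorems \ref{thm:plane} and \ref{thm:dichotomy} are proved in Sections \ref{sec:plane} and \ref{sec:dichotomy}.

\section{Proof of Theorem \ref{thm:main} up to two integrals over random simplices}\label{sec:main}

The letters $c,C$ denote positive constants which depend only on $d$ and may change from line to line. We write $\Ball_\delta(z)$ for the closed ball of center $z$ and radius $\delta$, $\Ball$ and $\Sp$ for the unit ball and sphere, and $\omega_m=m\kappa_m$. The volume of the parallelepiped spanned by $e_1,\dots,e_p$ is $[e_1,\dots,e_p]$. The multivariate Mecke formula \cite[Theorem 4.4]{LP} is used repeatedly.

\subsection{The expected number of distant critical faces}\label{sec:critical}

We use the classical description of the cell by inversion, see \cite{CS,KTZ}. The image $\eta$ of $\Phi$ under $x\mapsto 2tx/|x|^2$ is a Poisson process of intensity $\lambda\mu$, where
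\[
\mu(\mathrm dy)=\gamma|y|^{-2d}\dd y,\qquad \gamma=2^d/\kappa_d,
\]
and
\[
\Cell:=t^{-1}\Cell_0=\{z:\ps zy\le1\text{ for all }y\in\eta\}.
\]
With $V=\Cell\cap\Sp$, we have $\{\D\ge t\}=\{V\ne\emptyset\}$. We say that $y$ \emph{removes} $z$ if $y$ belongs to $A_z=\{y:\ps zy>1\}$. This set is the image of the open ball of center $tz$ and radius $t|z|$. Hence, for $z\in\R^d$ and $u,v\in\Sp$,
\begin{equation}\label{eq:g}
\mu(A_z)=|z|^d,\qquad \mu(A_v\setminus A_u)=g(|u-v|),\qquad g(\ell)=\frac\beta\pi\int_0^\ell\Big(1-\frac{x^2}4\Big)^{\frac{d-1}2}\dd x.
\end{equation}
On $[0,2]$ we have $g(\ell)\ge c\ell$ and $g(\ell)=\beta\ell/\pi+\OO(\ell^3)$. We identify $y=n/s$, where $n\in\Sp$ and $s>0$, with the hyperplane $\{\ps zn=s\}$. Then
\begin{equation}\label{eq:ns}
\mu(\mathrm dy)=\gamma s^{d-1}\dd s\dd n.
\end{equation}
In particular, within a bounded region, the hyperplanes meeting a ball of radius $\delta$ have measure $\OO(\delta)$.

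For the rest of Section \ref{sec:main}, $d\ge3$. If $P$ is a polytope, $P^u$ is the face on which $\ps\cdot u$ is maximal, and $N(P,F)$ is the closed outer normal cone at a face $F$. The \emph{foot} $p_F$ is the orthogonal projection of the origin onto the affine hull of $F$. Almost surely, $\Cell$ is a simple polytope, and the feet of its faces are pairwise distinct and not on $\Sp$. A face $F$ is called
\begin{itemize}
\item \emph{radial} in $P$ if $P^{p_F}=F$,
\item \emph{critical} in $P$ if it is radial and $p_F\in F$.
\end{itemize}
The critical vertices of $\Cell$ are the pointy vertices of \cite{CDE}. Let $N_j(P)$ be the number of critical $j$-faces with $|p_F|>1$, and let $\chi(P)=\sum_j(-1)^jN_j(P)$. Morse theory identifies $\chi(P)$ with the Euler characteristic of $P\setminus\Ball$, but we shall not need this.

For $k\le m$ points $y=(y_1,\dots,y_k)$ of $\R^m$, let $D(y)$ be $(k-1)!$ times the $(k-1)$-dimensional volume of their convex hull. The affine Blaschke-Petkantschin formula \cite[Theorem 7.2.7]{SW} states that
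\begin{equation}\label{eq:BP}
\prod_{i=1}^k\mathrm dy_i=\frac{\omega_{m-k+2}\cdots\omega_m}{\omega_1\cdots\omega_{k-1}}\,D(y)^{m-k+1}\dd A\prod_{i=1}^k\mathrm d_Ay_i .
\end{equation}
Here $A$ is the affine hull of the points and $\mathrm d_A$ is its Lebesgue measure. Under $\mathrm dA$, the direction of $A$ has the invariant probability distribution, and its foot has Lebesgue measure on the orthogonal complement.

In any dimension, write $f(\xi)=(1+|\xi|^2)^{-d}$. For $0\le j\le d-1$ and $k=d-j$, define a measure on $(\R^{k-1})^k$ by
\begin{equation}\label{eq:Theta}
\Theta_j(\mathrm d\xi)=c_j\,D(\xi)^{j+1}\prod_{i=1}^kf(\xi_i)\dd\xi_i,\qquad c_j=\frac{\gamma^k}{d\,k!}\,\frac{\omega_{j+1}\cdots\omega_d}{\omega_1\cdots\omega_{k-1}}.
\end{equation}
Proposition \ref{prop:theta} below shows that $\Theta_j$ is finite and that $\Theta_j(0\in\Conv\,\xi)=\theta_j$.

Let $L$ be the $j$-flat in which the hyperplanes $y_1,\dots,y_k$ intersect, and let $\rho u$ be its foot, with $u\in\Sp$. Then $y_i=(u+\xi_i)/\rho$, where $\xi_i$ lies in the space orthogonal to $u$ and to the direction of $L$. We identify this space with $\R^{k-1}$. The affine hull of the $y_i$ has foot $u/\rho$. Applying \eqref{eq:BP} with polar coordinates for this foot, we get
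\begin{equation}\label{eq:flats}
\frac1{k!}\,\mu^{\otimes k}(\mathrm dy)=d\,\rho^{dk-1}\dd\rho\;\Theta_j(\mathrm d\xi),
\end{equation}
the whole configuration being moved by a uniformly distributed orthogonal map. If $L\cap\Cell$ is a $j$-face, its normal cone is the positive hull of $y_1,\dots,y_k$. Up to a null set, this face is therefore radial if and only if $0\in\Conv\,\xi$.

\begin{proposition}\label{prop:N}
For $0\le j\le d-1$ and all $t>0$, $\E N_j(\Cell)=\theta_j\Gamma(d-j,\lambda)$.
\end{proposition}

\begin{proof}
By Mecke's formula, \eqref{eq:g} and \eqref{eq:flats}, the mean is $d\,\theta_j\lambda^k\int_1^\infty\rho^{dk-1}e^{-\lambda\rho^d}\dd\rho$.
\end{proof}

The case $j=0$ is \cite[Proposition 1]{CDE}. We record two tools for later use. First, let $\varphi\ge0$ be positively homogeneous of degree $a$ on $\R^m$, with $m+a<2d$. The identity $\Gamma(d)f(\xi)=\int_0^\infty x^{d-1}e^{-x(1+|\xi|^2)}\dd x$ and the duplication formula give
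\begin{equation}\label{eq:gauss}
\gamma\int_{\R^m}\varphi(\xi)f(\xi)\dd\xi=\frac{2\beta}{\pi^{d/2}}\,\frac{\Gamma(d-\frac{m+a}2)}{\Gamma(\frac d2)}\int_{\R^m}\varphi(\xi)e^{-|\xi|^2}\dd\xi.
\end{equation}
Second, for unit vectors $e_1,\dots,e_p$ of $\R^m$, $p\le m\le d$,
\begin{equation}\label{eq:slab}
\int_{|u|=1}\1\{|\ps u{e_i}|\le\delta\text{ for all }i\}\dd u\le\frac{C\delta^p}{[e_1,\dots,e_p]}.
\end{equation}
Indeed, the cone over this set of directions lies in the intersection of the unit ball with $p$ slabs.

\subsection{A corrected Euler characteristic}\label{sec:correction}

Let $P$ be either $\Cell$ or a $2$-face of $\Cell$. For $j=1,2$, let $M_j(P)$ be the number of radial $j$-faces $F$ of $P$ such that $p_F\in\Conv(F\cap\Sp)$.

If a $2$-face $F$ of $P$ meets $\Sp$, its plane cuts $\Sp$ along a circle. The components of the complement of $F$ in this circle are the \emph{covered intervals} of $F$. Almost surely none of them is exactly a half-circle. Each endpoint of a covered interval lies on an edge of $F$, called an \emph{end edge}, whose line cuts off an arc contained in the interval. A covered interval is a \emph{bridge} of $P$ if it is shorter than a half-circle and its two end edges are distinct and radial in $P$. Let $T(P)$ be the number of bridges, and set
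\[
X(P)=\chi(P)-M_1(P)+M_2(P)-T(P).
\]

\begin{proposition}\label{prop:error}
As $t\to\infty$, $\ \E\big|X(\Cell)-\1\{V\ne\emptyset\}\big|=\OO(\lambda^{d-5}e^{-\lambda})$.
\end{proposition}

Hug and Kabluchko \cite{HK} proved that, for any non-empty polytope $P$, the function $\sum_F(-1)^{\dim F}\1_{F-N(P,F)}$ is equal to $1$ everywhere. The sum is over all non-empty faces, including $P$. At the origin, this gives
\begin{equation}\label{eq:HK}
\sum_F(-1)^{\dim F}\,\1\{F\cap N(P,F)\ne\emptyset\}=1.
\end{equation}
Note that $F\cap N(P,F)\subset\{p_F\}$.

\begin{lemma}\label{lem:polygon}
If $P$ is a $2$-face of $\Cell$ which is not contained in $\Ball$, then $X(P)=1$.
\end{lemma}

\begin{proof}
If $P\cap\Ball=\emptyset$, the three correction terms vanish and $\chi(P)=1$ by \eqref{eq:HK}. Suppose now that $P$ meets $\Sp$ and has $m\ge0$ covered intervals. Then $N_2(P)=0$. The local maxima of the norm on the relative boundary of $P$ are the critical vertices. Its local minima are the feet of the critical edges, and possibly the point of $P$ closest to the origin, which is inside $\Ball$. Maxima and minima alternate, and the boundary crosses $\Sp$ exactly $2m$ times. Hence $\chi(P)=m$.

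An edge whose line meets the circle is radial in $P$ if and only if the arc it cuts off is shorter than a half-circle. So $M_1(P)+T(P)$ is the number of covered intervals shorter than a half-circle. There is at most one longer interval, and there is none if and only if $M_2(P)=1$. Thus $M_1(P)+T(P)=m-1+M_2(P)$.
\end{proof}

We now describe the configurations which can make $X(\Cell)$ wrong. Consider $d$ hyperplanes with unit normals $n_1,\dots,n_d$ and common point $v$. Let $e_i$ be a unit vector orthogonal to all $n_l$, $l\ne i$. Observe that
\begin{equation}\label{eq:height}
|\ps{e_i}{n_i}|\ge[n_1,\dots,n_d].
\end{equation}
Given one more hyperplane, with unit normal $n_0$, define $v'$ and $e_i'$ in the same way after substituting it for the first hyperplane. Let $C_1$ be a sufficiently large constant, and suppose that $\big||v|-1\big|\le25\delta^2$.
\begin{itemize}
\item The $d$ hyperplanes form a \emph{$\delta$-tripod} if $|\ps v{e_3}|$ and the norm of the projection of $v$ onto $\mathrm{span}(e_1,e_2)$ are at most $C_1\delta$.
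\item The $d+1$ hyperplanes form a \emph{$\delta$-zigzag} if $|v-v'|$, $|\ps v{e_1}|$, $|\ps v{e_2}|$ and $|\ps v{e_3'}|$ are at most $C_1\delta$.
\end{itemize}

\begin{lemma}\label{lem:local}
Suppose that $V$ is non-empty, has diameter at most $\delta\le1/100$, and that $X(\Cell)\ne1$. Then $\Cell\subset(1+25\delta^2)\Ball$, and $\eta$ contains a $\delta$-tripod or a $\delta$-zigzag whose point $v$ belongs to $\Cell$ and is within distance $C\delta$ of $V$.
\end{lemma}

\begin{proof}
Let $z_0$ be the farthest vertex of $\Cell$, $o=z_0/|z_0|\in V$, and $U=\{u\in\Sp:|u-o|<5\delta\}$. The direction of any point of $\Cell\setminus\Ball$ lies in $V$. A bridge lies in the ball having its two endpoints as a diameter. So do the feet of its end edges, which are midpoints of chords of the bridge. That ball and $\Conv\,V$ are contained in $\Ball_{2\delta}(o)$. Therefore:
\begin{center}
$(*)$\quad each face counted by $N_j(P)$ or $M_j(P)$, and each end edge of a bridge of $P$,\\ has its foot in a direction belonging to $U$.
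\end{center}
This holds for $P=\Cell$ and for any $2$-face $P$. Moreover, the support function $h$ of $\Cell$ satisfies
\begin{equation}\label{eq:support}
h(u)\ge\ps{z_0}u\ge|z_0|\big(1-\tfrac{25}2\delta^2\big),\qquad u\in U.
\end{equation}

\noindent\textbf{Step 1. The farthest vertex is close to the sphere.}
Assume that $|z_0|>1+25\delta^2$. Then $h>1$ on $U$. A radial face satisfies $h(p_F/|p_F|)=|p_F|$, so $(*)$ gives $M_1(\Cell)=M_2(\Cell)=T(\Cell)=0$. Let $P'$ be the convex hull of the vertices of $\Cell$ outside $\Ball$. All its points are non-zero with direction in $U$, and $(P')^u=\Cell^u$ for $u\in U$. Since distinct faces of $\Cell$ have distinct feet, the faces counted in \eqref{eq:HK} for $P'$ are exactly those counted by $\chi(\Cell)$. Thus $X(\Cell)=1$, a contradiction.

\medskip\noindent\textbf{Step 2. The faces $\Cell^u$, $u\in U$, are not contained in a single $2$-face.}
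If they were all contained in a $2$-face $P$, we would have $\Cell^u=P^u$ for $u\in U$. Two distinct edges lie in at most one $2$-face, so $(*)$ would give $X(\Cell)=X(P)$. As $z_0\in P$, this contradicts Lemma \ref{lem:polygon}.

\medskip\noindent\textbf{Step 3. Three edges.}
Let $\mathcal G$ be the graph formed by the vertices and edges of $\Cell$ whose normal cones meet $U$. It is connected, because $U$ is connected and every face has a connected graph. Every vertex $v$ of $\mathcal G$ satisfies $\ps vu=h(u)$ for some $u\in U$. By \eqref{eq:support} and Step 1, $\big||v|-1\big|\le25\delta^2$ and $|v-o|\le C\delta$. Hence $|\ps ve|\le C\delta$ for the unit direction $e$ of every edge of $\mathcal G$.

Suppose that all degrees in $\mathcal G$ are at most $2$. Two consecutive edges of a simple polytope lie in a unique $2$-face. By Step 2, there are three consecutive edges of $\mathcal G$ which are not in a common $2$-face. Label the facets containing the middle edge $[v,v']$ by $2,\dots,d$. Each of the other two edges leaves one of these facets, and they do not leave the same one. This gives a $\delta$-zigzag.

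Suppose instead that some $v$ has degree at least $3$. Then three facets of the simplicial cone $N(\Cell,v)$ meet $\Ball_{C\delta}(v)$. We claim that a face of codimension $2$ of this cone meets $\Ball_{C_1\delta}(v)$. If not, each of the three facets contains the whole section of this ball by its hyperplane. Each of the three open caps cut off from the ball lies outside the cone, hence on one side of each of the other two hyperplanes. Two caps which meet would then contain each other, so the caps are disjoint. For large $C_1$ each has more than a third of the volume of the ball, which proves the claim. After relabelling, this face spans $\{e_1,e_2\}^\perp$ and one of the three facets spans $e_3^\perp$. This gives a $\delta$-tripod.
\end{proof}

\begin{lemma}\label{lem:measure}
For $\delta\le1/100$, the $\delta$-tripods have $\mu^{\otimes d}$-measure at most $C\delta^5$, and the $\delta$-zigzags have $\mu^{\otimes(d+1)}$-measure at most $C\delta^6$.
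\end{lemma}

\begin{proof}
By \eqref{eq:ns}, we may replace $\mu$ with $\mathrm ds\dd n$. Fix the normals and put $\Delta=[n_1,\dots,n_d]$, so that $\mathrm ds_1\cdots\mathrm ds_d=\Delta\dd v$. The norm of $v$ ranges over an interval of length $50\delta^2$.

For a tripod, apply \eqref{eq:slab} to an orthonormal basis of $\mathrm{span}(e_1,e_2)$ together with $e_3$. Since $n_3$ is orthogonal to $e_1$ and $e_2$, the bracket of these three vectors is at least $|\ps{e_3}{n_3}|\ge\Delta$. The admissible $v$ thus fill a volume at most $C\delta^5/\Delta$, which gives the first bound.

For a zigzag, put $\nabla=[n_2,\dots,n_d]$ and $\Delta'=[n_0,n_2,\dots,n_d]$. Write $v'=v+\ell e_1$, with $|\ell|\le C_1\delta$. Then $\mathrm ds_0=|\ps{e_1}{n_0}|\dd\ell=(\Delta'/\nabla)\dd\ell$. The matrix of scalar products of $(e_1,e_2,e_3')$ with $(e_1,n_2,n_3)$ is triangular, so by \eqref{eq:height},
\[
[e_1,e_2,e_3']\ge|\ps{e_2}{n_2}\ps{e_3'}{n_3}|\ge\Delta\Delta'.
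\]
By \eqref{eq:slab}, the integral over $v$ and $\ell$ is at most $C\delta^6/\nabla$. Finally, $\nabla$ is the product of the distances from $n_i$ to $\mathrm{span}(n_2,\dots,n_{i-1})$, $3\le i\le d$. These subspaces have codimension at least $2$, so $1/\nabla$ is integrable.
\end{proof}

\begin{lemma}\label{lem:far}
For $u\in\Sp$, let $V_u\supset V$ be the set of points of $\Sp$ removed by no point of $\eta\setminus A_u$. Then $\PR(V_u\not\subset\Ball_\delta(u))\le Ce^{-c\lambda\delta}$ for all $\delta>0$.
\end{lemma}

\begin{proof}
We may assume $\lambda\delta\ge1$. Let $v\in\Sp$ and $\ell=|u-v|$. A point of $A_v\setminus A_u$ whose hyperplane misses $\Ball_{c_1\ell}(v)$ removes this whole ball. If the constant $c_1$ is small, such points have measure at least $g(\ell)-Cc_1\ell\ge c\ell$. Each set $\{v\in\Sp:2^i\delta\le|u-v|\le2^{i+1}\delta\}$ is covered by a bounded number of these balls centered in it. The probability is thus at most $C\sum_{i\ge0}e^{-c2^i\lambda\delta}$.
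\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:error}]
Let $W$ be the number of vertices of $\Cell$ outside $\Ball$. Every face counted in $X(\Cell)$, and every end edge of a bridge, contains such a vertex. Since $\Cell$ is simple,
\[
Y:=\big|X(\Cell)-\1\{V\ne\emptyset\}\big|\le CW.
\]
Put $\delta_m=2^m/\lambda$. Let $E_m$ be the event that $V\neq\emptyset$ and $m$ is the least non-negative integer with $\mathrm{diam}\,V\le\delta_m$. Fix a small constant $\varepsilon\le1/100$, and suppose first that $\delta_m\le\varepsilon$. By Lemma \ref{lem:local},
\[
Y\1_{E_m}\le C\sum H_v^d\;\1\{v\in\Cell\}\;\1\{m=0\text{ or }V_u\not\subset\Ball_{\delta_m/4}(u)\}.
\]
Here the sum is over the $\delta_m$-tripods and $\delta_m$-zigzags of $\eta$, $u=v/|v|$, and $H_v$ is the number of hyperplanes meeting $\Ball_{C\delta_m}(v)$.

Apply Mecke's formula. The added hyperplanes increase $H_v$ by at most $d+1$, and can only decrease the indicators. The event $v\in\Cell$ implies that $\eta$ avoids $A_{(1-25\delta_m^2)u}\subset A_u$, which has probability at most $e^{-\lambda+25d\varepsilon2^m}$. Conditionally on the latter event, $H_v$ is Poisson with mean at most $C2^m$ and the law of $V_u$ is unchanged. For $\varepsilon$ small enough, the Cauchy-Schwarz inequality and Lemmas \ref{lem:measure} and \ref{lem:far} give
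\[
\E[Y\1_{E_m}]\le C(\lambda^d\delta_m^5+\lambda^{d+1}\delta_m^6)\,2^{md}e^{-\lambda-c2^m}\le C\lambda^{d-5}e^{-\lambda}\,2^{m(d+6)}e^{-c2^m}.
\]
This is summable in $m$. On the remaining events, $\mathrm{diam}\,V>\varepsilon/2$. By \eqref{eq:flats} with $j=0$ and Lemma \ref{lem:far},
\[
\E[W\1\{\mathrm{diam}\,V>\varepsilon/2\}]\le C\lambda^d\int_1^\infty\rho^{d^2-1}\min\big(e^{-\lambda\rho^d},e^{-\lambda-c\lambda}\big)\dd\rho,
\]
which is exponentially smaller than $e^{-\lambda}$.
\end{proof}

\subsection{The expectation of the correction terms}\label{sec:terms}

For $0<a,a'<x<\pi$, let $Q_R(x,a,a')$ be the probability that the arcs of $\Arc_R$ contained in $(0,x)$ cover $[a,x-a']$. It equals $1$ if $a+a'>x$. Define
\begin{align*}
\Psi_0(R)&=e^{\pi R}\,\PR(\text{the center of the circle is in the convex hull of the set left uncovered by }\Arc_R),\\
\Psi_1(R)&=\frac{\pi R^2}8\int_0^\pi e^{-2R\sin\frac x2}\int_0^x\!\!\int_0^x\sin\frac a2\,\sin\frac{a'}2\;Q_R(x,a,a')\dd a\dd a'\dd x.
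\end{align*}

\begin{proposition}\label{prop:terms}
The integrals $K_i=\int_0^\infty R\Psi_i(R)\dd R$, $i=0,1$, are finite, and as $t\to\infty$,
\begin{align}
e^\lambda\,\E M_1(\Cell)&=\frac{d\pi^2\theta_1}{4\beta^2}\lambda^{d-3}+\OO(\lambda^{d-5}),\label{eq:M1}\\
e^\lambda\,\E M_2(\Cell)&=\frac{d\pi^2K_0\theta_2}{\beta^2}\lambda^{d-4}+\OO(\lambda^{d-5}),\label{eq:M2}\\
e^\lambda\,\E T(\Cell)&=\frac{d\pi^2K_1\theta_2}{\beta^2}\lambda^{d-4}-b_d\lambda^{d-5}\log\lambda+\OO(\lambda^{d-5}).\label{eq:T}
\end{align}
\end{proposition}

\begin{proof}
We use Mecke's formula and \eqref{eq:flats} for the flats $L$ with $\rho<1$, in the variables
\[
r=\sqrt{1-\rho^2},\qquad R=\frac{\beta\lambda r}\pi .
\]
For $j=1,2$ the radial measure becomes $d\,r\rho^{dk-2}\dd r=d\,r(1+\OO(r^2))\dd r$, uniformly on $(0,1)$.

\medskip\noindent\textbf{Step 1. Proof of \eqref{eq:M1}.}
A radial edge is counted when both points of $L\cap\Sp$ belong to $\Cell$. They are at distance $2r$, so
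\[
e^\lambda\,\E M_1(\Cell)=d\,\theta_1\lambda^{d-1}\int_0^1r(1+\OO(r^2))e^{-\lambda g(2r)}\dd r=d\,\theta_1\lambda^{d-1}\Big(\frac{\pi^2}{4\beta^2\lambda^2}+\OO(\lambda^{-4})\Big).
\]

\noindent\textbf{Step 2. The arcs induced on a circle.}
From now on $L$ is a $2$-flat with foot $\rho u$. Almost every $y$ removes from $L$ a half-plane $\{z\in L:\ps zn>s\}$, where now $n$ is a unit vector parallel to $L$ and $s\in\R$. The boundary line has foot $p=\rho u+sn$, of norm $q=\sqrt{\rho^2+s^2}$. As $\ps yp=1$, we can write
\[
y=q^{-2}\big(p+\tau(\rho n-su)\big)+q^{-1}w,\qquad \tau\in\R,\quad w\in\R^{d-3},
\]
where $w$ lies in the same space as the $\xi_i$. The projection of $y$ onto the direction of $L$ is $\sigma n$, with $\sigma=(s+\rho\tau)/q^2>0$, and $\ps yu=(1-s\sigma)/\rho$. Hence $\mathrm dy=\sigma^2\rho^{-1}q^{3-d}\dd\sigma\dd n\dd s\dd w$. Since $|y|^2=(1+\tau^2+|w|^2)/q^2$, we obtain
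\begin{equation}\label{eq:lines}
\mu(\mathrm dy)=\gamma\,q^{d-3}(s+\rho\tau)_+^2\,f(\tau,w)\dd n\dd s\dd\tau\dd w.
\end{equation}
By \eqref{eq:gauss},
\begin{equation}\label{eq:taumom}
\gamma\int\tau_+^2f(\tau,w)\dd\tau\dd w=\frac\beta{2\pi},\qquad \gamma\int\tau_+f(\tau,w)\dd\tau\dd w=\frac d{2\pi}.
\end{equation}
If $s=r\cos\frac a2$, then $y$ removes from the circle $L\cap\Sp$ an arc of angle $a$. These arcs therefore form a Poisson process with intensity
\begin{equation}\label{eq:arcs}
(1+\OO(r))\,\frac R4\sin\frac a2\dd\phi\dd a,
\end{equation}
uniformly in $r\in(0,1)$. We note that $\Arc_R$ has on average $2\pi R$ arcs, of which $\pi R$ cover a given point and $\pi R+2R\sin\frac x2$ cover at least one of two points at angle $x$.

\medskip\noindent\textbf{Step 3. Proof of \eqref{eq:M2}.}
Let $E$ be the event $\{\rho u\in\Conv(V\cap L)\}$, and $\psi=e^\lambda\PR(E)$. Then
\[
e^\lambda\,\E M_2(\Cell)=d\,\theta_2\lambda^{d-2}\int_0^1r(1+\OO(r^2))\,\psi\dd r.
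\]
On $E$, either a fixed point of the circle or the initial point of some arc belongs to $V$, and $V$ contains a point at distance more than $r$ from it. Mecke's formula and Lemma \ref{lem:far} give $\psi\le Ce^{-cR}$.

For small $r$, both $\Arc_R$ and the process \eqref{eq:arcs} are obtained from $\Arc_{(1-Cr)R}$ by adding an independent Poisson process of total mass $\OO(rR)$. This multiplies the probability of a decreasing event by a factor between $e^{-\OO(rR)}$ and $1$. Moreover, the mean number of points of $\eta$ which remove the whole circle is $\lambda-\pi R+\OO(rR)$. Therefore $\psi=\Psi_0(R)e^{\OO(rR)}$. Letting $r\to0$ with $R$ fixed shows that $\Psi_0(R)\le Ce^{-cR}$. It follows that $|\psi-\Psi_0(R)|\le Cre^{-cR}$ for all $r\in(0,1)$, and integration gives \eqref{eq:M2}.

\medskip\noindent\textbf{Step 4. An integral formula for the mean number of bridges.}
An edge determined by $y_1,\dots,y_{d-2}$ and $y$ is radial if and only if $p$ is a positive combination of these $d-1$ vectors. The coefficient of $y$ must be $s/\sigma$, and
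\[
p-\frac s\sigma\,y=\frac{q\,(q\tau u-sw)}{s+\rho\tau}.
\]
For $s>0$, the edge is thus radial, up to a null set, if and only if
\[
\tau>0\qquad\text{and}\qquad z:=-\frac{sw}{q\tau}\in\Conv\,\xi.
\]
A bridge $(\phi,\phi+x)$, $x<\pi$, has a first arc $(\phi,\phi+a)$ and a last arc $(\phi+x-a',\phi+x)$, with $a,a'<x$. No other point of $\eta$ may remove one of its endpoints. Independently, the arcs inside it must cover $[\phi+a,\phi+x-a']$; let $Q$ be the probability of this last event. Put $s=r\cos\frac a2$, $s'=r\cos\frac{a'}2$, and $\Theta(z,z')=\Theta_2(z,z'\in\Conv\,\xi)$. Mecke's formula, \eqref{eq:flats} and \eqref{eq:lines} give
\begin{equation}\label{eq:TJ}
e^\lambda\,\E T(\Cell)=d\,\lambda^{d-2}\int_0^1r(1+\OO(r^2))J(r)\dd r,
\end{equation}
where
\begin{align*}
J(r)&=\frac{\pi R^2}8\int_0^\pi e^{-\lambda g(2r\sin\frac x2)}\int_0^x\!\!\int_0^x\sin\frac a2\,\sin\frac{a'}2\;Q\,\Lambda\dd a\dd a'\dd x,\\
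\Lambda&=\Big(\frac{2\pi\gamma}\beta\Big)^2\int_{\tau,\tau'>0}(qq')^{d-3}(s+\rho\tau)^2(s'+\rho\tau')^2\,\Theta(z,z')\,f(\tau,w)f(\tau',w')\dd\tau\dd w\dd\tau'\dd w'.
\end{align*}

\noindent\textbf{Step 5. Expansion of $\Lambda$.}
We claim that, uniformly,
\begin{equation}\label{eq:Lambda}
\Lambda=\theta_2+\zeta r+\OO(r^2+rx^2),\qquad \zeta=\frac{4d}\beta\theta_2-\frac{6\beta}{\pi^2}\theta_3.
\end{equation}
Since $\Lambda$ is bounded, we may assume $r\le1/2$. We have
\begin{equation}\label{eq:weight}
(qq')^{d-3}(s+\rho\tau)^2(s'+\rho\tau')^2=\tau^2\tau'^2+2\tau\tau'(s\tau'+s'\tau)+\OO\big(r^2(1+\tau^2)(1+\tau'^2)\big).
\end{equation}
By \eqref{eq:taumom}, replacing $\Theta(z,z')$ with $\theta_2$ in $\Lambda$ yields $\theta_2\big(1+\frac{2d}\beta(s+s')\big)+\OO(r^2)$. As $s,s'=r+\OO(rx^2)$, this proves \eqref{eq:Lambda} for $d=3$, where $\Theta=\theta_2$ and $\theta_3=0$.

For $d\ge4$, Lemma \ref{lem:twopoints} below states that
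\[
\Theta(z,z')-\theta_2=-\frac{2\beta\theta_3}\pi\,\E|\ps{z-z'}e|+\OO(|z|^2+|z'|^2),
\]
where $e$ is a uniform unit vector of $\R^{d-3}$. In particular, $|\Theta-\theta_2|\le C\min(1,\,r|w|/\tau+r|w'|/\tau')$. Since $f$ has finite second moments on $\R^{d-2}$, the last two terms of \eqref{eq:weight} contribute $\OO(r^2)$ to the integral of $\Theta-\theta_2$. So does the error $\tau^2\tau'^2\,\OO(|z|^2+|z'|^2)$.

Under the probability density proportional to $\tau_+^2f(\tau,w)$, the vector $w/\tau$ has a density proportional to $(1+|\cdot|^2)^{-d/2}$ on $\R^{d-3}$. Its one-dimensional marginals have density $\frac2\pi(1+v^2)^{-2}$ and characteristic function $(1+|v|)e^{-|v|}$. Two independent such variables $Y,Y'$ satisfy
\[
\E|Y-Y'|=\frac2\pi\int_0^\infty\frac{1-(1+v)^2e^{-2v}}{v^2}\dd v=\frac3\pi.
\]
As $s/q$ and $s'/q'$ equal $r+\OO(r^2+rx^2)$, the total contribution of $\Theta-\theta_2$ is $-6\beta\theta_3r/\pi^2+\OO(r^2+rx^2)$. This proves \eqref{eq:Lambda}.

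\medskip\noindent\textbf{Step 6. The logarithm.}
The mean number of arcs of $\Arc_R$ contained in $(0,x)$ is $\OO(Rx^3)$. By \eqref{eq:arcs} and \eqref{eq:g},
\begin{gather*}
Q=Q_R+\OO(rRx^3),\qquad Q_R=\1\{a+a'>x\}+\OO(Rx^3),\\
e^{-\lambda g(2r\sin\frac x2)}=e^{-2R\sin\frac x2}+\OO(r^2Rx^3e^{-cRx}).
\end{gather*}
Together with \eqref{eq:Lambda}, this gives
\[
|J(r)-(\theta_2+\zeta r)\Psi_1(R)|\le CR^2\int_0^\pi x^4(r^2+rx^2+rRx^3)e^{-cRx}\dd x\le\frac{Cr^2}{(1+R)^3}+\frac{Cr}{(1+R)^5}.
\]
The integral of the right-hand side against $r\dd r$ on $(0,1)$ is $\OO(\lambda^{-3})$. The function $\Psi_1$ is bounded. The integral of $aa'/4$ over $\{0<a,a'<x<a+a'\}$ is $5x^4/96$, so as $R\to\infty$,
\[
\Psi_1(R)=\frac{\pi R^2}8\int_0^\infty\frac{5x^4}{96}e^{-Rx}\dd x+\OO(R^{-5})=\frac{5\pi}{32R^3}+\OO(R^{-5}).
\]
Consequently $K_1<\infty$, $\int_0^1r^3\Psi_1(R)\dd r=\OO(\lambda^{-3})$, and
\[
\int_0^1r\,\Psi_1(R)\dd r=\frac{\pi^2K_1}{\beta^2\lambda^2}+\OO(\lambda^{-3}),\qquad \int_0^1r^2\,\Psi_1(R)\dd r=\frac{5\pi^4}{32\beta^3}\,\frac{\log\lambda}{\lambda^3}+\OO(\lambda^{-3}).
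\]
We insert these estimates into \eqref{eq:TJ}. Since $5d\pi^4\zeta/(32\beta^3)=-b_d$, we obtain \eqref{eq:T}.
\end{proof}

\subsection{From the corrected count to the tail: proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:error},
\[
\PR(\D\ge t)=\E\chi(\Cell)-\E M_1(\Cell)+\E M_2(\Cell)-\E T(\Cell)+\OO(\lambda^{d-5}e^{-\lambda}).
\]
Propositions \ref{prop:N} and \ref{prop:terms} give the stated expansion, with $K_0-K_1$ in place of $K$.

It remains to identify this constant. Call covered intervals of $\Arc_R$ the components of the union of its arcs, with the convention that there are none if the circle is covered. By Mecke's formula, the mean number of covered intervals is $2\pi Re^{-\pi R}$. Among those shorter than $\pi$, the mean number which coincide with a single arc is $e^{-\pi R}\pi R\int_0^{\pi/2}\sin x\,e^{-2R\sin x}\dd x$, and the mean number of the others is $e^{-\pi R}\Psi_1(R)$. When the circle is not covered, either exactly one covered interval is longer than $\pi$, or the event defining $\Psi_0$ occurs. Hence
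\[
e^{\pi R}\mathsf p(R)=2\pi R-\pi R\int_0^{\pi/2}\sin x\;e^{-2R\sin x}\dd x-\Psi_1(R)+\Psi_0(R).
\]
So the integral \eqref{eq:K} converges and equals $K_0-K_1$. \qed

\section{Volume moments of a random simplex: computation of the constants $\theta_j$}\label{sec:simplex}

This section uses only the definition \eqref{eq:Theta} and the general facts \eqref{eq:BP}, \eqref{eq:gauss}, \eqref{eq:slab} and \eqref{eq:height}. The case $j=0$ of the next proposition is equivalent to \cite[Theorem 2]{CDE}. The reflection argument which opens the proof goes back to Wendel \cite{Wendel}, and is applied to volume moments of simplices in \cite{ENR}.

\begin{proposition}\label{prop:theta}
For $0\le j\le d-1$, the measure $\Theta_j$ is finite, and $\Theta_j(0\in\Conv\,\xi)$ is the number $\theta_j$ given by \eqref{eq:theta}.
\end{proposition}

\begin{proof}
Let $k=d-j$, and let $m_i$ be the determinant of $(\xi_l)_{l\ne i}$. We have $D(\xi)\le\sum_i|m_i|$, with equality when $0\in\Conv\,\xi$. For almost every $\xi$, exactly two of the $2^k$ simplices $\Conv(\pm\xi_1,\dots,\pm\xi_k)$ contain the origin. Therefore
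\[
\Theta_j(0\in\Conv\,\xi)=2^{1-k}c_j\sum_{\alpha_1+\dots+\alpha_k=j+1}\binom{j+1}{\alpha}\int\prod_{i=1}^k|m_i|^{\alpha_i}f(\xi_i)\dd\xi_i,
\]
and the total mass of $\Theta_j$ is at most $2^{k-1}$ times this quantity. The product $\prod_l|m_l|^{\alpha_l}$ is homogeneous of degree $j+1-\alpha_i$ in $\xi_i$. By \eqref{eq:gauss}, $\gamma^k$ times the last integral equals
\[
\frac{(2\beta)^k}{\pi^{kd/2}}\,I_\alpha\prod_{i=1}^k\frac{\Gamma(\frac{d+\alpha_i}2)}{\Gamma(\frac d2)},\qquad I_\alpha=\int\prod_{i=1}^k|m_i|^{\alpha_i}e^{-|\xi_i|^2}\dd\xi_i.
\]
Consider the $(k-1)\times k$ Gaussian matrix with columns $\xi_i$. The vector $((-1)^im_i)_i$ is the cross product of its rows. Its direction is therefore, up to sign, uniform on the unit sphere of $\R^k$ and independent of its norm. By orthogonalization, the norm is a product of norms of independent Gaussian vectors of dimensions $2,\dots,k$. Hence
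\[
I_\alpha=\pi^{\frac{k(k-1)}2}\prod_{i=2}^k\frac{\Gamma(\frac{i+j+1}2)}{\Gamma(\frac i2)}\cdot\frac{\Gamma(\frac k2)}{\Gamma(\frac{d+1}2)}\prod_{i=1}^k\frac{\Gamma(\frac{\alpha_i+1}2)}{\sqrt\pi}.
\]
Using $\omega_i=2\pi^{i/2}/\Gamma(\frac i2)$ and $\Gamma(\frac{j+1}2)\Gamma(\frac j2+1)=2^{-j}\sqrt\pi\,j!$, we find
\[
\frac{\omega_{j+1}\cdots\omega_d}{\omega_1\cdots\omega_{k-1}}\,I_\alpha=\frac{2^{j+1}\pi^{kd/2}}{j!}\prod_{i=1}^k\frac{\Gamma(\frac{\alpha_i+1}2)}{\sqrt\pi}.
\]
Altogether, $\Theta_j(0\in\Conv\,\xi)=\frac{2\beta^k}{d\,k!\,j!}\sum_\alpha\binom{j+1}\alpha\prod_i\E Z^{\alpha_i}=\theta_j$.
\end{proof}

\begin{lemma}\label{lem:twopoints}
Let $d\ge4$ and let $e$ be uniform on the unit sphere of $\R^{d-3}$. Uniformly in $z,z'\in\R^{d-3}$,
\[
\Theta_2(z,z'\in\Conv\,\xi)=\theta_2-\frac{2\beta\theta_3}\pi\,\E|\ps{z-z'}e|+\OO(|z|^2+|z'|^2).
\]
\end{lemma}

\begin{proof}
Put $k=d-2$. Since $\Theta_2$ is finite, we may assume $\delta:=|z|+|z'|\le1$. Let $\nu\in\{0,1,2\}$ be the number of facets of $\Conv\,\xi$ met by the segment $[z,z']$. Almost everywhere,
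\begin{equation}\label{eq:nu}
\1\{z,z'\in\Conv\,\xi\}=\tfrac12\1\{z\in\Conv\,\xi\}+\tfrac12\1\{z'\in\Conv\,\xi\}-\tfrac12\nu+\1\{\nu=2\}.
\end{equation}
The first and second derivatives of $f$ are bounded by $Cf$. Translating the simplex, we see that the even function $z\mapsto\Theta_2(z\in\Conv\,\xi)$ has bounded second derivatives. So the first two terms of \eqref{eq:nu} together integrate to $\theta_2+\OO(\delta^2)$.

To integrate $\nu$, apply \eqref{eq:BP} to the facet $\xi'=(\xi_1,\dots,\xi_{k-1})$. Parametrize its hyperplane by the outer unit normal $e$ and the point at which it meets $[z,z']$, and move the origin to that point. This changes each $f(\xi_i)$ by a factor $1+\OO(\delta)$, and $D(\xi)$ becomes $D(\xi')\ps{\xi_k}{-e}_+$. The power of $D(\xi')$ is now $4$, so the integral over $\xi'$ is $\theta_3/c_3$. Thus, for any unit vector $e_0$,
\[
\int\nu\dd\Theta_2=(1+\OO(\delta))\,k\,c_2\,\omega_{k-1}\,\frac{\theta_3}{c_3}\;\E|\ps{z-z'}e|\int_{\R^{d-3}}\ps{\xi_k}{e_0}_+^3f(\xi_k)\dd\xi_k.
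\]
By \eqref{eq:Theta}, $kc_2\omega_{k-1}=4\pi\gamma c_3$. By \eqref{eq:gauss}, $\gamma$ times the last integral is $\beta/\pi^2$. Hence $\int\nu\dd\Theta_2=\frac{4\beta\theta_3}\pi\E|\ps{z-z'}e|+\OO(\delta^2)$.

For the last term, let $n_i$ and $u$ be the unit vectors of $\R^k$ in the directions of $(1,\xi_i)$ and $(1,z)$. Then
\[
\Theta_2(\mathrm d\xi)=c_2[n_1,\dots,n_k]^3\prod_i(1+|\xi_i|^2)^{\frac{1-d}2}\dd n_i\le c_2[n_1,\dots,n_k]^3\prod_i\mathrm dn_i.
\]
If $\nu=2$, two facets of the positive hull of the $n_i$ have unit normals $e_i,e_l$ with $|\ps u{e_i}|,|\ps u{e_l}|\le\delta$. The dominating measure is rotation invariant, so we may average this condition over $u$. By \eqref{eq:height}, $[e_i,e_l]\ge|\ps{e_l}{n_l}|\ge[n_1,\dots,n_k]$. Then \eqref{eq:slab} gives $\Theta_2(\nu=2)=\OO(\delta^2)$.
\end{proof}

\section{The planar case: proof of Theorem \ref{thm:plane}}\label{sec:plane}

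We start from the inclusion-exclusion series for random arcs, as in \cite{SH,Calka}, and sum it up to an exponentially small error. Put $\sigma=2\lambda/\pi$. By \eqref{eq:ns}, the points of $\eta$ remove from $\Sp$ arcs whose initial points have intensity $\sigma$. Their lengths are independent, with distribution function $F(x)=\sin^2\frac x2$ for $x\le\pi$ and $F(x)=1$ beyond. Let $N$ be the number of uncovered initial points. Then $V\ne\emptyset$ if and only if $N\ge1$ or there is no arc, and the latter event has probability $e^{-4\lambda}$.

Given $m$ initial points, they are all uncovered if and only if no arc starting at one of them, or between two consecutive ones, reaches the next. By Mecke's formula, $\E\binom Nm=\frac{2\pi}m\varphi^{*m}(2\pi)$, where the convolution is on $\R_+$ and
\[
\varphi(x)=\sigma F(x)\exp\Big(-\sigma\int_0^x(1-F)\Big)=\varphi_0(x)+\sigma e^{-\lambda}\1_{x>\pi},\qquad \varphi_0(x)=\sigma\sin^2\tfrac x2\;e^{-\sigma(x+\sin x)/2}\1_{x\le\pi}.
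\]
At most one spacing exceeds $\pi$, and $\E2^N<\infty$. With $\varphi_0^{*0}$ the unit mass at $0$, inclusion-exclusion gives
\[
\PR(N\ge1)=2\pi\sum_{m\ge1}(-1)^{m-1}\Big(\frac{\varphi_0^{*m}(2\pi)}m+\sigma e^{-\lambda}\int_{[0,\pi]}\varphi_0^{*(m-1)}\Big).
\]
The function $\varphi_0(x)e^{(\sigma/2-1)x}$ is bounded by $\sigma$, and its integral tends to $2e^{-\pi}<1/2$. For large $t$ and all $m\ge1$ we deduce
\[
\varphi_0^{*m}(2\pi)\le\sigma2^{1-m}e^{2\pi-2\lambda},\qquad \int_\pi^\infty\varphi_0^{*(m-1)}\le2^{1-m}e^{\pi-\lambda}.
\]
Hence $\PR(N\ge1)=2\pi\sigma e^{-\lambda}/(1+\int\varphi_0)+\OO(\lambda e^{-2\lambda})$. Writing $F=1-(1-F)$, we get
\[
1+\int\varphi_0=e^{-\lambda}+\sigma\int_0^\pi e^{-\sigma(x+\sin x)/2}\dd x,
\]
which proves the formula. The local inverse of $(x+\sin x)/2=x-x^3/12+x^5/240-\cdots$ is analytic and odd. By Watson's lemma, the last term has a complete expansion in powers of $\sigma^{-2}$, beginning with $1+\frac12\sigma^{-2}+2\sigma^{-4}$. Its reciprocal begins with $1-\frac12\sigma^{-2}-\frac74\sigma^{-4}$, as claimed. \qed

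\section{The logarithmic term never vanishes: proof of Theorem \ref{thm:dichotomy}}\label{sec:dichotomy}

In view of Theorems \ref{thm:main} and \ref{thm:plane}, it suffices to show that $3\beta^2\theta_3\ne2d\pi^2\theta_2$ for $d\ge3$. We use \eqref{eq:theta} and \eqref{eq:Zmom}.

If $d$ is even, then $\beta$, $\theta_2$ and $\theta_3$ are positive rational numbers, while $\pi^2$ is irrational.

If $d=3$, then $\theta_3=0$ and $\theta_2=8$.

If $d=5$, then $\beta=15\pi/16<\pi$, $\theta_2=21\beta^2+25$ and $\theta_3=12\beta^2+80$. Hence $3\beta^2\theta_3<10\pi^2\theta_2$.

If $d\ge7$ is odd, then $\beta/\pi$ is rational. Both $\beta^{3-d}\theta_2$ and $\beta^{3-d}\theta_3$ are polynomials in $\beta^{-2}$ with rational coefficients. The first has degree at most $1$. The second has degree exactly $2$, because the term $(\E Z)^4$ occurs with multiplicity $(d-3)(d-4)(d-5)(d-6)\neq0$. Equality would make $\beta$, and hence $\pi$, algebraic. \qed

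\begin{thebibliography}{99}\small

\bibitem{Calka} P. Calka. The distributions of the smallest disks containing the Poisson-Voronoi typical cell and the Crofton cell in the plane. \emph{Adv. in Appl. Probab.} 34 (2002), 702--717.

\bibitem{CC} P. Calka and N. Chenavier. Extreme values for characteristic radii of a Poisson-Voronoi tessellation. \emph{Extremes} 17 (2014), 359--385.

\bibitem{CDE} P. Calka, C. D'Errico and N. Enriquez. Sharp asymptotics for the maximal distance from the boundary to the nucleus of a typical Poisson-Voronoi cell. arXiv:2511.11189 (2025).

\bibitem{CS} P. Calka and T. Schreiber. Limit theorems for the typical Poisson-Voronoi cell and the Crofton cell with a large inradius. \emph{Ann. Probab.} 33 (2005), 1625--1642.

\bibitem{CR} N. Chenavier and C. Robert. Cluster size distributions of extreme values for the Poisson-Voronoi tessellation. \emph{Ann. Appl. Probab.} 28 (2018), 3291--3323.

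\bibitem{ENR} H. Edelsbrunner, A. Nikitenko and M. Reitzner. Expected sizes of Poisson-Delaunay mosaics and their discrete Morse functions. \emph{Adv. in Appl. Probab.} 49 (2017), 745--767.

\bibitem{HK} D. Hug and Z. Kabluchko. An inclusion-exclusion identity for normal cones of polyhedral sets. \emph{Mathematika} 64 (2018), 124--136.

\bibitem{HS} D. Hug and R. Schneider. Asymptotic shapes of large cells in random tessellations. \emph{Geom. Funct. Anal.} 17 (2007), 156--191.

\bibitem{KTZ} Z. Kabluchko, C. Th\"ale and D. Zaporozhets. Beta polytopes and Poisson polyhedra: $f$-vectors and angles. \emph{Adv. Math.} 374 (2020), 107333.

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{PY} M. D. Penrose and X. Yang. On the rate of convergence in the Hall-Janson coverage theorem. arXiv:2405.16461 (2024).

\bibitem{SW} R. Schneider and W. Weil. \emph{Stochastic and Integral Geometry}. Springer, 2008.

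\bibitem{SH} A. F. Siegel and L. Holst. Covering the circle with random arcs of random sizes. \emph{J. Appl. Probab.} 19 (1982), 373--381.

\bibitem{TTA} J. Taylor, A. Takemura and R. J. Adler. Validity of the expected Euler characteristic heuristic. \emph{Ann. Probab.} 33 (2005), 1362--1396.

\bibitem{Wendel} J. G. Wendel. A problem in geometric probability. \emph{Math. Scand.} 11 (1962), 109--111.

\end{thebibliography}
\end{document}
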